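\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\e{{\bf e}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}

\begin{document}

\title{Point vortices with environmental noises: convergence to the 2D Navier--Stokes solution under the optimal condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study point vortices on the two dimensional torus driven only by an environmental noise. For circulations of both signs and initial laws with bounded entropy per particle, the empirical vorticity converges, uniformly in time, to the Leray solution of the deterministic Navier--Stokes equations as soon as each Fourier coefficient of the normalized noise tends to zero. For nonconstant initial vorticity this condition is also necessary. For positive vortices and noises that decorrelate locally uniformly, no entropy bound is needed: convergence holds for arbitrary initial configurations whose limit has no atoms.
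\end{abstract}

\section{Introduction}

Point vortices driven by independent Brownian motions approximate the 2D Navier--Stokes equations. This goes back to Osada \cite{Osada}. Fournier, Hauray and Mischler \cite{FHM} proved it for circulations of both signs and finite entropy, and Jabin and Wang \cite{JW} obtained rates. It is pointed out in \cite{FHM} that an \emph{environmental noise}, that is, one random field acting on all vortices, is more realistic and harder to treat. If the field is kept fixed, the mean field limit is a stochastic PDE \cite{CF,Ros,SZ}. A deterministic limit can be expected when the field moves to small scales as the number of vortices grows, as in the scaling limits for SPDEs of \cite{Gal,FGL}.

The closest earlier work is that of Flandoli and Luo \cite{FL}. They take identical vortices, i.i.d.\ initial positions with finite entropy, and noises whose covariance tends to zero at every point other than the origin. They prove that the empirical measures are tight and that all limit points are weak solutions of the vorticity equation. Their limits have velocity in $L^2_tL^2_x$, a class in which uniqueness fails \cite{CL}, and the identification of the limit is left open in \cite[Remark 1.2]{FL}. Guo and Luo \cite{GL} later proved convergence for moderately interacting particles, whose kernel is mollified. Here we solve the problem for the true Biot--Savart kernel, find the exact condition on the noise, and show when the entropy assumption can be removed.

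Let $\T^2=\R^2/\Z^2$, $\Z^2_0=\Z^2\setminus\{0\}$ and $k^\perp=(k_2,-k_1)$, and let $K$ be the Biot--Savart kernel on $\T^2$. For $\nu>0$ and $i=1,\dots,N$ consider
\begin{equation}\label{system}
\d X^{N,i}_t=\frac1N\sum_{j\ne i}\gamma^N_jK\big(X^{N,i}_t-X^{N,j}_t\big)\,\d t+2\sqrt\nu\sum_{k\in\Z_0^2}\theta^N_k\sigma_k\big(X^{N,i}_t\big)\,\d W^k_t .
\end{equation}
The $\sigma_k$ are the divergence free Fourier modes recalled in Section 2, and the $W^k$ are independent $(\mathcal F_t)$-Brownian motions. The initial positions and the circulations $\gamma^N_j\in[-1,1]$ are $\mathcal F_0$-measurable. (Any other bound on the circulations reduces to this one by a change of time scale.) Each $\theta^N$ has finite support and satisfies
\[
\|\theta^N\|_{\ell^2}=1,\qquad \theta^N_{k^\perp}=\theta^N_k .
\]
This includes the radial coefficients of \cite{FL}, with the normalizing factor absorbed in $\theta^N$. The covariance of the noise is
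\begin{equation}\label{Q}
Q_N(z)=4\nu\sum_{k\in\Z^2_0}(\theta^N_k)^2\,\frac{k^\perp\otimes k^\perp}{|k|^2}\cos(2\pi k\cdot z).
\end{equation}

The empirical vorticity
\[
S^N_t=\frac1N\sum_{i=1}^N\gamma_i^N\delta_{X^{N,i}_t}
\]
takes values in the set $\M$ of signed measures of total variation at most $1$. With the weak topology $\M$ is compact, and this topology is induced by the $H^{-s}$ norm for any $s>1$. Following Delort and Schochet (see \cite{Sch}), put
\[
H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\quad (x\ne y),\qquad H_\phi(x,x)=0 .
\]
A \emph{weak solution} of $\partial_t\xi+(K*\xi)\cdot\nabla\xi=\nu\Delta\xi$ is a path $\xi\in C([0,T];\M)$ such that
\begin{equation}\label{weak}
\<\xi_t,\phi\>=\<\xi_0,\phi\>+\int_0^t\big(\<\xi_s\otimes\xi_s,H_\phi\>+\nu\<\xi_s,\Delta\phi\>\big)\,\d s,\qquad \phi\in C^\infty(\T^2).
\end{equation}

\begin{theorem}\label{thm1}
Assume that
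\begin{itemize}
\item[\rm(a)] given $\gamma^N$, the vector $X^N_0$ has a density $F^N$ with
$h:=\sup_N\frac1N\E\int F^N\log F^N<\infty$, and $S^N_0$ converges in probability to a deterministic $\xi_0\in\M$.
\end{itemize}
Then $K*\xi_0\in L^2$. Let $\xi$ be the weak solution starting from $\xi_0$ whose velocity $K*\xi$ is the Leray solution. If
\begin{itemize}
\item[\rm(b)] $\lim_{N\to\infty}\theta^N_k=0$ for every $k\in\Z^2_0$,
\end{itemize}
then for all $T>0$ and $s>1$,
\begin{equation}\label{conv}
\lim_{N\to\infty}\E\sup_{t\le T}\|S^N_t-\xi_t\|_{H^{-s}}=0,
\end{equation}
and moreover
\begin{equation}\label{unif}
\lim_{N\to\infty}\,\sup_{t\ge0}\,\E\|S^N_t-\xi_t\|_{H^{-s}}=0 .
\end{equation}
Conversely, suppose that $\xi_0$ is not constant and that, for some $T>0$, $S^N$ converges in probability in $C([0,T];\M)$ to a deterministic path. Then {\rm(b)} holds.
\end{theorem}

\begin{theorem}\label{thm2}
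Assume that
\begin{itemize}
\item[\rm(a$'$)] all $\gamma^N_i$ are positive, the initial positions are distinct, and $S^N_0$ converges in probability to a deterministic measure $\xi_0$ without atoms;
\item[\rm(b$'$)] $Q_N\to0$ uniformly on compact subsets of $\T^2\setminus\{0\}$.
\end{itemize}
Then there is exactly one nonnegative weak solution $\xi$ starting from $\xi_0$ such that no $\xi_t$ has an atom. It is smooth for $t>0$, and \eqref{conv} holds for all $T>0$ and $s>1$.
\end{theorem}

\begin{remark}
(i) The initial data of \cite{FL} satisfy (a). For these data, \eqref{conv} and \cite[Proposition 2.2]{Szn} give propagation of chaos: $(X^{N,1}_t,\dots,X^{N,j}_t)$ converges in law to $\xi_t^{\otimes j}$. Neither independence nor exchangeability is assumed in (a).

(ii) The pointwise decay of $Q_N$ assumed in \cite{FL} forces $\|Q_N\|_{L^2}\to0$, hence $\|\theta^N\|_{\ell^\infty}\to0$, which is the usual hypothesis for SPDEs \cite{Gal,FGL}. Condition (b) is strictly weaker. It holds for $\theta^N_k=\frac12{\bf 1}_{\{|k|=2^N\}}$, where four Brownian motions drive all the vortices.

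(iii) Theorem \ref{thm2} covers deterministic configurations and i.i.d.\ samples from any atomless law, for instance an arbitrary $L^1$ density or a vortex sheet. Multiplying \eqref{Q} by $1-e^{2\pi ij\cdot z}$ and summing by parts, one sees that (b$'$) holds if $\sum_k|(\theta^N_{k+j})^2-(\theta^N_k)^2|\to0$ for $j=(1,0),(0,1)$. This applies to the example $\theta_k^N\propto|k|^{-1}{\bf 1}_{\{|k|\le N\}}$ of \cite{FL}. Proposition \ref{examples} shows that in Theorem \ref{thm2} one can neither allow atoms nor replace (b$'$) by (b).

(iv) We obtain no rate, and we do not prove the trajectorial or entropic chaos known from \cite{FHM} for independent noises. We also do not know whether (b) alone suffices for i.i.d.\ data whose density has infinite entropy.
\end{remark}

The compactness scheme and the use of entropy to keep vortices apart come from \cite{FL}. We add three ingredients. First, entropy bounds the logarithmic potential of every limit, and this bound forces a weak solution to be the Leray solution. Second, the time averaged spectrum of $S^N$ is almost harmonic for a symmetric random walk on $\Z^2_0$, and a maximum principle makes the martingale part vanish under (b). Third, for positive vortices we show that the limit has no defect on the diagonal, and then that it cannot create atoms.

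Section 2 contains the equations for $S^N$, the entropy estimates and two uniqueness results. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 3 and 4 respectively.

\section{Preparations}

We write $|z|$ for the distance from $z$ to $0$ on $\T^2$, and $\e_k(x)=e^{2\pi ik\cdot x}$. We have $K=\nabla^\perp G$, where $\Delta G=\delta_0-1$ and $G-\frac1{2\pi}\log|z|$ is smooth and even near $0$. Thus $K$ is odd and
\begin{equation}\label{K}
K(z)=\frac{z^\perp}{2\pi|z|^2}+O(|z|),\qquad |\nabla K(z)|\le \frac C{|z|^2},\qquad |H_\phi|\le C\|\nabla^2\phi\|_\infty .
\end{equation}
Split $\Z_0^2=\Z^2_+\cup(-\Z^2_+)$ into two disjoint halves. Set $\sigma_k=\sqrt2\frac{k^\perp}{|k|}\cos(2\pi k\cdot x)$ on $\Z^2_+$, and use the sine in place of the cosine on $-\Z^2_+$. Since $\theta^N$ is even, the covariance of the noise is indeed \eqref{Q}. Since $k\otimes k+k^\perp\otimes k^\perp=|k|^2I_2$, we have $Q_N(0)=2\nu I_2$. Hence
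\[
D_N:=2\nu I_2-Q_N\quad\text{satisfies}\quad 0\le D_N\le4\nu I_2,\qquad |D_N(z)|\le c_N|z|^2 .
\]

\subsection{Equations for empirical measures}

The following lemma is proved by the argument of D\"urr and Pulvirenti \cite{DP}; see also \cite{FGP}.

\begin{lemma}\label{wp}
Fix $N$ and $\gamma^N$. For Lebesgue almost every starting point, \eqref{system} has a unique global solution without collisions, and Lebesgue measure on $\T^{2N}$ is invariant. If all $\gamma_i^N>0$, every starting point with distinct components is allowed.
\end{lemma}

\begin{proof}
Replace $G$ by a smooth even $G_\delta$ that equals $G$ for $|z|\ge\delta$, equals $\frac1{2\pi}\log\delta+O(1)$ for $|z|\le\delta$, and satisfies $|\nabla^jG_\delta|\le C|z|^{-j}$ for $j=1,2$. The new system has smooth divergence free coefficients and $\sigma_k\cdot\nabla\sigma_k=0$, so it preserves Lebesgue measure.

Apply It\^o's formula to $V=-\sum_{i\ne j}G_\delta(x_i-x_j)$. As $|D_N(z)|\le c_N|z|^2$, the second order term and the rate of the quadratic variation are bounded uniformly in $\delta$. As $\nabla G_\delta\cdot\nabla^\perp G_\delta=0$, the remaining drift is bounded by $C\sum|x_i-x_j|^{-1}|x_i-x_m|^{-1}$, summed over distinct $i,j,m$, and this function is integrable. So, for uniformly distributed initial data, $\E\sup_{t\le T}V$ is bounded in $\delta$. Two vortices therefore come within distance $\delta$ before time $T$ with probability $O(1/|\log\delta|)$. Letting $\delta\to0$ gives the first claim.

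For positive circulations, put the weights $\gamma^N_i\gamma^N_j$ in $V$. The remaining drift then vanishes identically, and the argument applies to any fixed starting point with distinct components.
\end{proof}

By It\^o's formula and the oddness of $K$,
\begin{equation}\label{one}
\d\<S^N_t,\phi\>=\big(\<S^N_t\otimes S^N_t,H_\phi\>+\nu\<S^N_t,\Delta\phi\>\big)\d t+\d M^{N,\phi}_t,
\end{equation}
where $\d M^{N,\phi}_t=2\sqrt\nu\sum_k\theta^N_k\<S^N_t,\sigma_k\cdot\nabla\phi\>\,\d W^k_t$ has quadratic variation
\begin{equation}\label{qv}
\d[M^{N,\phi}]_t=\big\<S^N_t\otimes S^N_t,\nabla\phi(x)\cdot Q_N(x-y)\nabla\phi(y)\big\>\d t\le2\nu\|\nabla\phi\|^2_\infty\,\d t .
\end{equation}
Likewise, let $f(t,x,y)$ be smooth and $\phi^N_t(x)=\int[f(t,x,y)+f(t,y,x)]\,S^N_t(\d y)$. Then
\begin{equation}\label{two}
\d\<S^N_t\otimes S^N_t,f\>=\big\<S^N_t\otimes S^N_t,\ \partial_tf+\nu(\Delta_x+\Delta_y)f+Q_N(x-y):\nabla_x\nabla_yf+H_{\phi^N_t}\big\>\d t+\d\tilde M_t,
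\end{equation}
where $\tilde M$ is a martingale with $\d[\tilde M]_t\le2\nu\|\nabla\phi^N_t\|_\infty^2\d t$. For $f=\Phi(x-y)$, the second order terms add up to $D_N:\nabla^2\Phi$.

By \eqref{one} and \eqref{qv}, $\E\<S^N_t-S^N_s,\phi\>^4\le C_{\phi,T}|t-s|^2$ on $[0,T]$. Since $\M$ is compact, Kolmogorov's criterion shows that \emph{the laws of $S^N$ are always tight on $C([0,T];\M)$}.

\subsection{Entropy estimates}

Assume (a). Then $\E(\log F^N(X^N_0))^+\le Nh+1$. Hence the event $\Omega_{N,a}=\{F^N(X^N_0)\le e^{aN}\}\in\mathcal F_0$ satisfies
\begin{equation}\label{cond}
\P(\Omega_{N,a}^c)\le(h+1)/a .
\end{equation}
For $a\ge2(h+1)$, condition on $\Omega_{N,a}$. The $W^k$ remain Brownian motions, and still $S^N_0\to\xi_0$ in probability. By the invariance of Lebesgue measure, the conditioned system satisfies, with $A=a+1$,
\begin{equation}\label{D}
\text{the law of $X^N_t$ has a density bounded by $e^{AN}$, for all $N$ and $t\ge0$.}
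\end{equation}

\begin{lemma}\label{ent}
Assume \eqref{D}.
\begin{itemize}
\item[\rm(i)] If $O\subset\T^2$ has Lebesgue measure at most $b<1$, then
\[
\frac1{N^2}\E\,\#\big\{(i,j):i\ne j,\ X^{N,i}_t-X^{N,j}_t\in O\big\}\le\frac{A+1}{\log(1/b)} .
\]
\item[\rm(ii)] If $k_1,\dots,k_n\in\Z^2$ are distinct and $n\ge2$, then
\[
\frac1n\sum_{j=1}^n\E|\<S^N_t,\e_{k_j}\>|^2\le\frac1N+\frac1{n^{1/4}}+\frac{2(A+1)}{\log n}.
\]
\item[\rm(iii)] Every limit point of the laws of $S^N$ is carried by paths $\xi$ satisfying
\begin{equation}\label{log}
\sup_{t\le T}\,\sup_{x\in\T^2}\int\log\frac1{|x-y|}\,|\xi_t|(\d y)\le L,
\end{equation}
where $L=A+\log\int_{\T^2}|z|^{-1}\d z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $i$, and let $n_i$ be the number of $j\ne i$ with $X^{N,i}_t-X^{N,j}_t\in O$. Under Lebesgue measure the differences $x_i-x_j$, $j\ne i$, are independent and uniform. So $\E\, b^{-n_i}\le e^{AN}2^N$, and Jensen's inequality gives the claim.

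(ii) Let $f=\frac1n\sum_j\e_{k_j}$. The left hand side is at most $N^{-2}\sum_{i,j}\E|f(X^{N,i}_t-X^{N,j}_t)|$. We have $|f|\le1$ and $\|f\|_{L^2}^2=1/n$. Apply (i) to $O=\{|f|>n^{-1/4}\}$ with $b=n^{-1/2}$.

(iii) For $\psi\in C(\T^2)$ we have $\E e^{N\<S^N_t,\psi\>}\le e^{AN}(\int e^{|\psi|})^N$. By Markov's inequality and the portmanteau theorem, the limit satisfies $\<\xi_t,\psi\>\le A+\log\int e^{|\psi|}$ almost surely. By separability and continuity, this holds for all $t$ and $\psi$ at once. Take the supremum over continuous $\psi$ with $|\psi|\le\log(1/|x-\cdot|)$.
\end{proof}

\subsection{Uniqueness for the limit equation}

We use the following classical facts \cite{Temam}. For divergence free $u_0\in L^2(\T^2)$ with zero mean, the Navier--Stokes equations have exactly one distributional solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$. This is the Leray solution, and it satisfies $\|u_t\|_{L^2}\le e^{-4\pi^2\nu t}\|u_0\|_{L^2}$. Uniqueness for measure data is known among solutions that are regular for $t>0$ \cite{GMO,GG}, or have additional integrability \cite{BRZ}. Our limits have no such property a priori.

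Let $P_r=e^{r\Delta}$, with kernel $g_r$. For $\mu\in\M$ define
\[
m_\mu(\rho)=\sup_x|\mu|(B_\rho(x)),\qquad \omega_\mu(\rho)=\sup_x\int\frac{\rho}{\rho+|x-y|}\,|\mu|(\d y).
\]
Both functions are nondecreasing, and $\frac12m_\mu(\rho)\le\omega_\mu(\rho)\le m_\mu(\sqrt\rho)+\sqrt\rho$.

\begin{lemma}
Let $\xi$ be a weak solution, let $\Lambda>\nu t$, and put $r_s=\Lambda-\nu s$. Then, with an absolute constant $C$,
\begin{equation}\label{duh}
\|P_{r_t}\xi_t\|_\infty\le\|P_\Lambda\xi_0\|_\infty+C\int_0^tr_s^{-2}\,m_{\xi_s}(\sqrt{r_s})\,\omega_{\xi_s}(\sqrt{r_s})\,\d s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=g_{\rho^2}(\cdot-x_0)$ and $\zeta(x)=(1+|x-x_0|/\rho)^{-3}$. Then $|\nabla^j\phi|\le C\rho^{-2-j}\zeta$ for $j=1,2$. Use $j=2$ when $|x-y|\le\rho$ and $j=1$ otherwise. This gives
\[
|H_\phi(x,y)|\le C\rho^{-4}(\zeta(x)+\zeta(y))\frac\rho{\rho+|x-y|}.
\]
Covering $\T^2$ by balls of radius $\rho$ gives $\int\zeta\,\d|\mu|\le Cm_\mu(\rho)$. Hence $|\<\mu\otimes\mu,H_\phi\>|\le C\rho^{-4}m_\mu(\rho)\omega_\mu(\rho)$. Now use the time dependent test function $g_{r_s}(\cdot-x_0)$ in \eqref{weak}.
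\end{proof}

\begin{proposition}\label{U1}
If a weak solution $\xi$ satisfies \eqref{log}, then $u=K*\xi$ is the Leray solution, and $\|u_0\|^2_{L^2}\le C(1+L)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the velocity formulation.} By \eqref{log},
\[
\|P_ru_t\|^2_{L^2}=-\<\xi_t,P_{2r}(G*\xi_t)\>\le C(1+L).
\]
So $\mathcal E:=\sup_t\|u_t\|_{L^2}^2\le C(1+L)$. For smooth $\mu$ and $v=K*\mu$ we have $\<\mu\otimes\mu,H_\phi\>=-\int v\otimes v:\nabla\nabla^\perp\phi$. Take $\mu=P_r\xi_t$ and let $r\to0$. As $\xi_t$ has no atoms, and $H_\phi$ is bounded and continuous off the diagonal, the identity extends to $\xi_t$. Thus $u$ is a distributional solution of the Navier--Stokes equations. It remains to prove that $u\in L^2_tH^1_x$.

\emph{Step 2: a bound on the mollified strain.} Fix $t_0\in(0,T)$; constants may now depend on $t_0$. Put
\[
\beta(r)=\frac1{r\log^2(e+1/r)},\qquad\text{so that}\quad \int_0^1\beta(r)\,\d r<\infty .
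\]
By \eqref{log}, both $m_{\xi_t}(\rho)$ and $\omega_{\xi_t}(\rho)$ are at most $C/\log(e+1/\rho)$. So \eqref{duh} gives, for $t\ge t_0$ and $r\le1$,
\[
\|P_r\xi_t\|_\infty\le C+C\int_r^\infty\beta(q)\frac{\d q}q\le C\beta(r).
\]
We have $\nabla P_ru_t=-\int_r^\infty\nabla\nabla^\perp P_q\xi_t\,\d q$. The integrand is bounded by $Cq^{-1}\|P_{q/2}\xi_t\|_\infty$ for $q\le1$, and it decays exponentially for $q\ge1$. Therefore
\begin{equation}\label{strain}
\|\nabla P_ru_t\|_\infty\le C\beta(r),\qquad t\ge t_0,\ r\le1 .
\end{equation}

\emph{Step 3: the energy flux.} As in \cite{CET}, write the energy balance of $P_ru$ as
\[
\frac12\frac{\d}{\d t}\|P_ru\|_{L^2}^2+\nu\|\nabla P_ru\|_{L^2}^2=\int R_r:\nabla P_ru,\qquad R_r=P_r(u\otimes u)-P_ru\otimes P_ru .
\]
By Jensen's inequality the matrix $R_r$ is nonnegative. Hence $\int|R_r|\le\int{\rm Tr}\,R_r=\|u\|_{L^2}^2-\|P_ru\|_{L^2}^2$. Set
\[
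Y(r)=\int_{t_0}^T\big(\|u_t\|_{L^2}^2-\|P_ru_t\|_{L^2}^2\big)\d t .
\]
Then $Y(0+)=0$ and $Y'(r)=2\int_{t_0}^T\|\nabla P_ru_t\|_{L^2}^2\d t$. Integrating the balance in time and using \eqref{strain}, we get
\[
\nu Y'(r)\le\mathcal E+C\beta(r)Y(r),\qquad 0<r\le1 .
\]
Since $\beta$ is integrable, Gronwall's lemma yields $Y(r)\le Cr$. So $\beta(r)Y(r)\to0$ as $r\to0$, and the same inequality gives $2\nu\int_{t_0}^T\|\nabla u_t\|_{L^2}^2\d t\le\mathcal E$. Finally let $t_0\to0$.
\end{proof}

The last step in the next proof is the usual contraction argument for data with small atoms, cf.\ \cite{GMO}.

\begin{proposition}\label{U2}
There is $\eps_1=\eps_1(\nu)>0$ with the following property. Two nonnegative weak solutions on $[0,\tau]$ with the same initial value coincide if, for some $\rho_0\in(0,1]$, both satisfy $\sup_{t\le\tau}\omega_{\xi_t}(\rho_0)\le\eps_1$.
\end{proposition}

\begin{proof}
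Constants here depend only on $\nu$. For $\mu\ge0$ and $r\le1$, the quantities $r\|P_r\mu\|_\infty$ and $m_\mu(\sqrt r)$ are comparable. Hence for $\Lambda\le\rho_0^2$, by \eqref{duh}, the function $y(t)=\|P_{r_t}\xi_t\|_\infty$ satisfies
\[
y(t)\le\frac{C\eps_1}\Lambda+C\eps_1\int_0^t\frac{y(s)}{r_s}\,\d s .
\]
For small $\eps_1$, Gronwall's lemma gives $y(t)\le C\eps_1\Lambda^{-1}(\Lambda/r_t)^{1/4}$. Let $\rho^2\le t\le t_1:=\tau\wedge\frac{\rho_0^2}{1+\nu}$ and take $\Lambda=\rho^2+\nu t$. We obtain $m_{\xi_t}(\rho)\le C\eps_1(\rho/\sqrt t)^{3/2}$. Use this bound on dyadic annuli of radius at most $\sqrt t$, and the bound on $\omega_{\xi_t}(\sqrt t)$ outside. It follows that
\[
\big\||K|*\xi_t\big\|_\infty\le C\eps_1t^{-1/2},\qquad 0<t\le t_1 .
\]
Let $w=\xi^1-\xi^2$ be the difference of the two solutions, so that $\xi^1\otimes\xi^1-\xi^2\otimes\xi^2=w\otimes\xi^1+\xi^2\otimes w$. Test the equations with $P_{\nu(t-s)}\psi$, where $\|\psi\|_\infty\le1$, and use $|H_\phi(x,y)|\le|K(x-y)|\,\|\nabla\phi\|_\infty$. This gives
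\[
\|w_t\|_{TV}\le C\eps_1\int_0^t\frac{\|w_s\|_{TV}}{\sqrt{(t-s)s}}\,\d s\le C\pi\eps_1\sup_{s\le t_1}\|w_s\|_{TV}.
\]
So $w=0$ on $[0,t_1]$ if $\eps_1$ is small. Finitely many repetitions cover $[0,\tau]$.
\end{proof}

\section{Scaling limit for data with finite entropy}

We begin with the martingale part. For a passive scalar, the second moments of the Fourier coefficients solve a closed linear system, which was exploited in \cite{LTZ}. For vortices the same system holds up to an error that is small at high frequencies.

\begin{proposition}\label{mart}
Assume \eqref{D} and {\rm(b)}. Then $\E|M^{N,\e_k}_T|^2\to0$ for every $k\in\Z^2_0$ and $T>0$.
\end{proposition}

\begin{proof}
Condition (b) implies that $\kappa_N:=\sum_l(\theta^N_l)^2|l|^{-2}\to0$. Put
\[
a_k=\E\int_0^T|\<S^N_t,\e_k\>|^2\d t\in[0,T],\qquad p_k(l)=2(\theta^N_l)^2\frac{(k\cdot l^\perp)^2}{|k|^2|l|^2}\quad(k,l\in\Z_0^2).
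\]
Then $\sum_lp_k(l)=1$ and $p_k(-l)=p_k(l)$. By \eqref{Q} and the complex form of \eqref{qv},
\begin{equation}\label{Mk}
\E|M^{N,\e_k}_T|^2=8\pi^2\nu|k|^2\sum_lp_k(l)\,a_{k+l}.
\end{equation}
Let $R\ge10$. Since $|k\cdot l^\perp|\le|k|\,|k+l|$, for every $k\ne0$ we have
\begin{equation}\label{low}
\sum_{l:\,|k+l|<R}p_k(l)\le2R^2\kappa_N .
\end{equation}

\emph{Step 1: $a$ is almost harmonic.} By It\^o's formula,
\[
\E|\<S^N_T,\e_k\>|^2-\E|\<S^N_0,\e_k\>|^2=\E|M^{N,\e_k}_T|^2-8\pi^2\nu|k|^2a_k+2\,{\rm Re}\,\E\int_0^T\overline{\<S^N_t,\e_k\>}\<S^N_t\otimes S^N_t,H_{\e_k}\>\,\d t .
\]
We have $|H_{\e_k}|\le C|k|^2$ everywhere, and $|H_{\e_k}(x,y)|\le C|k|^{3/2}$ if $|x-y|>|k|^{-1/2}$. By Lemma \ref{ent}(i), the last term is therefore $O(|k|^2/\log|k|)$ for $|k|\ge10$, uniformly in $N$. Divide by $8\pi^2\nu|k|^2$ and use \eqref{Mk} and \eqref{low}. For $|k|\ge R$ we get
\begin{equation}\label{harm}
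a_k\le\sum_{l:\,|k+l|\ge R}p_k(l)\,a_{k+l}+\eta,\qquad \eta:=\frac C{\log R}+2TR^2\kappa_N ,
\end{equation}
where $C>0$ depends only on $A,\nu,T$.

\emph{Step 2: a maximum principle.} Let $\alpha=\sup_{|k|\ge R}a_k$, and let $d_k=\alpha-a_k\ge0$ for $|k|\ge R$. By \eqref{harm},
\[
\sum_{l:\,|k+l|\ge R}p_k(l)\,d_{k+l}\le d_k+\eta .
\]
The set $\{l:k\cdot l\ge0\}$ has $p_k$-mass at least $1/2$, and $|k+l|>|k|$ on it. So there is $k'$ with $|k'|>|k|$ and $d_{k'}\le2(d_k+\eta)$. Start from some $k_1$ with $d_{k_1}\le\eta$ and iterate. We obtain distinct $k_1,\dots,k_n$ with $d_{k_j}\le2^{j+1}\eta$. By Lemma \ref{ent}(ii),
\[
\alpha\le2^{n+1}\eta+\frac1n\sum_{j=1}^na_{k_j}\le2^{n+1}\eta+T\Big(\frac1N+\frac1{n^{1/4}}+\frac{2(A+1)}{\log n}\Big).
\]
By \eqref{Mk} and \eqref{low}, $\E|M^{N,\e_k}_T|^2\le8\pi^2\nu|k|^2(\alpha+\eta)$ for every $k\ne0$. Let $N\to\infty$, then $R\to\infty$, and then $n\to\infty$.
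\end{proof}

\begin{proposition}\label{limits}
Assume \eqref{D} and {\rm(b)}. Every limit point of the laws of $S^N$ on $C([0,T];\M)$ is carried by weak solutions whose velocity is a Leray solution with $\|u_0\|_{L^2}\le C_A$.
\end{proposition}

\begin{proof}
Fix $t$ and $\phi=\e_k$. Let $\chi_\delta(x,y)\in[0,1]$ be continuous, equal to $1$ near the diagonal and to $0$ for $|x-y|\ge\delta$. Let $J(\xi)$ be the difference of the two sides of \eqref{weak}. Define $J_\delta(\xi)$ in the same way, with $(1-\chi_\delta)H_\phi$ in place of $H_\phi$. Then $J_\delta$ is bounded and continuous on $C([0,T];\M)$, and $J(S^N)=M^{N,\phi}_t$.

By Lemma \ref{ent}(i), $\E|J(S^N)-J_\delta(S^N)|\le C/|\log\delta|$. By \eqref{log}, the same bound holds for the limit $\xi$. Proposition \ref{mart} now gives $\E|J(\xi)|\le C/|\log\delta|$ for all small $\delta$, so $J(\xi)=0$ almost surely. By continuity in $t$ and density of trigonometric polynomials in $C^2$, $\xi$ is almost surely a weak solution. Apply Proposition \ref{U1}.
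\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition on $\Omega_{N,a}$, so that \eqref{D} holds. Lemma \ref{ent}(iii) at $t=0$ shows that $K*\xi_0\in L^2$, as in Step 1 of Proposition \ref{U1}.

Assume (b). Weak solutions conserve the total circulation, so they are determined by $\xi_0$ and their velocity. Tightness, Proposition \ref{limits} and the uniqueness of the Leray solution therefore give \eqref{conv} for the conditioned system.

For \eqref{unif} it now suffices to consider times $t_N\to\infty$. Fix $T$. The shifted systems $(X^N_{t_N-T+t})_{t\le T}$ again satisfy \eqref{D}, with the same $A$. Let $c=\xi_0(\T^2)$. Proposition \ref{limits} and the decay of Leray solutions give
\[
\limsup_{N\to\infty}\E\|S^N_{t_N}-c\|_{H^{-s}}\le C_Ae^{-4\pi^2\nu T}.
\]
As $T$ is arbitrary and $\xi_{t_N}\to c$, we get \eqref{unif} for the conditioned system. The $H^{-s}$ norm is bounded on $\M$, so by \eqref{cond} removing the conditioning costs at most $C/a$ in both limits. Let $a\to\infty$.

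For the converse, let $S^N\to\xi$ with $\xi$ deterministic. Taking expectations in \eqref{one} gives $|\<\xi_t-\xi_0,\phi\>|\le C_\phi t$. Using \eqref{one} again, we get $\limsup_N\E(M^{N,\phi}_t)^2\le C'_\phi t^2$. Keeping only the $l$-th term of the quadratic variation,
\[
4\nu\Big(\limsup_{N\to\infty}(\theta^N_l)^2\Big)\int_0^t\<\xi_s,\sigma_l\cdot\nabla\phi\>^2\d s\le C'_\phi t^2 .
\]
Divide by $t$ and let $t\to0$. If $\theta^N_k\not\to0$ for some $k$, we find $\sigma_l\cdot\nabla\xi_0=0$ for all $l\in\{\pm k,\pm k^\perp\}$. Since $\cos^2+\sin^2=1$, this gives $k^\perp\cdot\nabla\xi_0=k\cdot\nabla\xi_0=0$. So $\xi_0$ is constant.
\end{proof}

\section{Scaling limit for positive vortices}

Without an entropy bound, a limit $\xi$ of $S^N$ may a priori have atoms. Both the nonlinear term and the covariance may then leave a defect on the diagonal; for the nonlinear term such defects were studied by Poupaud \cite{Pou}. We first show that the two defects vanish. For even $\Phi$ and $\mu\ge0$, define
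\begin{gather*}
U_\Phi(\mu)=\iint\Phi(x-y)\,\d\mu^{\otimes2},\qquad
\Gamma_\Phi(x,y,w)=K(x-y)\cdot\big(\nabla\Phi(x-w)-\nabla\Phi(y-w)\big),\\
\A_\Phi(\mu)=\iiint_{x\ne y}\Gamma_\Phi\,\d\mu^{\otimes3}+2\nu\iint_{x\ne y}\Delta\Phi(x-y)\,\d\mu^{\otimes2}.
\end{gather*}
The triple integral equals $\<\mu\otimes\mu,H_{2\Phi*\mu}\>$.

\begin{lemma}\label{defect}
Assume {\rm(a$'$)} and {\rm(b$'$)}, and let $\xi$ be a limit in law of a subsequence of $S^N$. Let $\phi$ be smooth, let $\Phi$ be smooth and even, and let $M^\phi_t$ be the difference of the two sides of \eqref{weak}. Then
\begin{equation}\label{mp}
U_\Phi(\xi_t)-\int_0^t\A_\Phi(\xi_s)\,\d s,\qquad M^\phi_t,\qquad (M^\phi_t)^2-2\nu\int_0^t\sum_x\xi_s(\{x\})^2|\nabla\phi(x)|^2\,\d s
\end{equation}
are martingales for the filtration of $\xi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the defects.} Let $\chi$ be a smooth even cutoff, equal to $1$ near $0$ and supported in $B_{1/4}(0)$. Put
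\[
\Theta(z)=\frac{\chi(z)}{8\pi|z|^2}(z^\perp\otimes z+z\otimes z^\perp),\qquad\Theta(0)=0 .
\]
This matrix is bounded, symmetric and traceless. By \eqref{K}, the function $H_\phi(x,y)-\Theta(x-y):\nabla^2\phi(x)$ is continuous on $\T^4$, and its supremum is at most $C\|\phi\|_{C^2}$. On $[0,T]\times\T^4$ consider the measures
\[
\lambda^N=\d t\,S^N_t(\d x)S^N_t(\d y),\qquad \Sigma^N=\Theta(x-y)\lambda^N,\qquad \Xi^N=D_N(x-y)\lambda^N .
\]
Their total variations are uniformly bounded. Pass to a further subsequence and use Skorokhod's theorem. We may then assume that $(S^N,\Sigma^N,\Xi^N)\to(\xi,\Sigma,\Xi)$ almost surely. In particular $\lambda^N\to\lambda=\d t\,\xi_t(\d x)\xi_t(\d y)$.

Since $\lambda^N\ge0$, we have $|\Sigma|+|\Xi|\le C\lambda$, and $\Xi$ takes values in nonnegative matrices. Off the diagonal, $\Sigma=\Theta\lambda$, and $\Xi=2\nu I_2\lambda$ by (b$'$). Denote by $\Sigma^d$ and $\Xi^d$ the restrictions to the diagonal, viewed as measures in $(t,x)$. If $\phi^N\to\phi$ in $C([0,T];C^2)$, then
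\begin{equation}\label{nl}
\int_0^t\<S^N_s\otimes S^N_s,H_{\phi^N_s}\>\,\d s\to\int_0^t\<\xi_s\otimes\xi_s,H_{\phi_s}\>\,\d s+\int_{[0,t]\times\T^2}\nabla^2\phi_s:\d\Sigma^d .
\end{equation}

\emph{Step 2: the defects vanish.} Fix a smooth function $b(t,x)$ and a symmetric matrix $B$. For $r\le1$ put $q_r(z)=\frac12(z\cdot Bz)\chi(z/r)$. Then $q_r=O(r^2)$ and $\nabla q_r=O(r)$, while $\nabla^2q_r\to B{\bf 1}_{\{0\}}$ pointwise and boundedly as $r\to0$.

Apply \eqref{two} to $f=b(t,x)q_r(x-y)$. Here $\phi^N_t=b\,(q_r*S^N_t)+q_r*(bS^N_t)$. The terms $f$ and $\partial_tf$ are $O(r^2)$. The martingale is $O(r)$ in $L^2(\P)$. The second order terms equal $b\,D_N:\nabla^2q_r+O(r)$. Thus, uniformly in $N$,
\[
\E\bigg|\int_0^T\<S^N_t\otimes S^N_t,H_{\phi^N_t}\>\,\d t+\int b(t,x)\nabla^2q_r(x-y):\d\Xi^N\bigg|\le Cr .
\]
Let $N\to\infty$, using \eqref{nl} with $\phi_t=b\,(q_r*\xi_t)+q_r*(b\xi_t)$. Then let $r\to0$. As $\nabla\phi_t=O(r)$, we have $H_{\phi_t}\to0$ pointwise and boundedly. Also $\nabla^2\phi_t(x)\to2b(t,x)\xi_t(\{x\})B$ pointwise and boundedly. Hence
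\[
\int b\,B:\big(2\xi_t(\{x\})\,\d\Sigma^d+\d\Xi^d\big)=0\quad\text{almost surely}.
\]
Taking countably many $b$ and $B$ gives $\Xi^d=-2\xi_t(\{x\})\Sigma^d$. The left hand side is nonnegative and the right hand side is traceless, so both vanish. Since $|\Sigma^d|\le C\,\d t\,\xi_t(\{x\})\xi_t(\d x)$, we have $\xi_t(\{x\})>0$ almost everywhere for $|\Sigma^d|$. Therefore $\Sigma^d=\Xi^d=0$.

\emph{Step 3: the limit.} Consider the martingale of \eqref{two} with $f=\Phi(x-y)$, together with $M^{N,\phi}$ and $(M^{N,\phi})^2-[M^{N,\phi}]$. These are functionals of $S^N$, they are martingales for its filtration, and they are bounded on $[0,T]$ uniformly in $N$. By \eqref{nl}, Step 2 and the identity $Q_N=2\nu I_2-D_N$, they converge almost surely at each time to the processes \eqref{mp}, the first up to the constant $U_\Phi(\xi_0)$. So the martingale property passes to the limit.
\end{proof}

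Points are polar for planar Brownian motion, and this is why atoms cannot form. The next lemma shows that the usual test function for polarity still works in the presence of the interaction. For $0<\rho\le1/10$ let
\[
\Psi_\rho(z)=\frac1{2\pi}\Big(\log\frac{|z|}\rho+\frac12-\frac{|z|^2}{2\rho^2}\Big){\bf 1}_{\{|z|<\rho\}},\qquad \Phi_\rho=\Psi_\rho-G .
\]
The function $\Phi_\rho$ is even and smooth near $0$, and $\nabla\Phi_\rho$ is Lipschitz with constant $C\rho^{-2}$. Moreover,
\[
\Delta\Phi_\rho=1-\frac1{\pi\rho^2}{\bf 1}_{\{|z|<\rho\}},\qquad |\nabla\Psi_\rho(z)|\le\frac1{2\pi|z|}.
\]

\begin{lemma}\label{flux}
There are $\eps_2>0$ and $C$, depending only on $\nu$, such that $\A_{\Phi_\rho}(\mu)\le C$ for all nonnegative $\mu\in\M$ with $\omega_\mu(\rho)\le\eps_2$.
\end{lemma}

\begin{proof}
If $w\in\{x,y\}$ and $z=x-y\ne0$, then $\Gamma_{\Phi_\rho}=K(z)\cdot\nabla\Phi_\rho(z)=K(z)\cdot\nabla\Psi_\rho(z)$. This is bounded uniformly in $\rho$, by \eqref{K} and because $\Psi_\rho$ is radial.

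On triples of distinct points we may replace $\Gamma_{\Phi_\rho}$ by $F/3$, where $F$ is its sum over the cyclic permutations of $(x,y,w)$. Clearly $|F|\le C\rho^{-2}$. The corresponding sum for $G$ vanishes, because $K=\nabla^\perp G$. Regrouping terms, we get
\[
F=\sum_{\rm cyclic}\nabla\Psi_\rho(x-y)\cdot\big(K(x-w)-K(y-w)\big).
\]
So $F=0$ unless two of the points are at distance less than $\rho$, say $|x-y|<\rho$. If in addition $|x-w|>3\rho$, only one term of the sum survives, and \eqref{K} gives $|F|\le C|x-w|^{-2}$. In all cases,
\[
|F|\le\frac C{\rho^2}\sum_{\rm cyclic}{\bf 1}_{\{|x-y|<\rho\}}\frac{\rho}{\rho+|x-w|}.
\]
Consequently
\[
\A_{\Phi_\rho}(\mu)\le C+\frac1{\rho^2}\Big(C\omega_\mu(\rho)-\frac{2\nu}\pi\Big)\,\mu^{\otimes2}\big(0<|x-y|<\rho\big),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the deterministic solution.} We follow the standard construction, cf.\ \cite{GMO}. The smooth solutions with initial data $P_{1/n}\xi_0$ are nonnegative and have constant mass. Their drift is divergence free, so Nash's inequality bounds them by $C(1+1/t)$. By parabolic regularity, all their derivatives are bounded locally in $t>0$, uniformly in $n$. By \eqref{weak} they are equicontinuous in $\M$. A subsequence therefore converges to a nonnegative weak solution $\bar\xi$ that starts from $\xi_0$ and is smooth for $t>0$.

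If a continuous path of nonnegative measures has no atoms at any time, Dini's theorem gives $\sup_{t\le T}\omega_{\xi_t}(\rho)\to0$ as $\rho\to0$. So the uniqueness statement follows from Proposition \ref{U2}. Put $\eps_0=\eps_1\wedge\eps_2$, and choose $\rho_0\le1/10$ with $\sup_{t\le T}\omega_{\bar\xi_t}(\rho_0)\le\eps_0/2$.

\emph{Step 2: no atoms form.} Let $\xi$ be a limit in law of a subsequence of $S^N$. The map $t\mapsto\omega_{\xi_t}(\rho_0)$ is continuous, so
\[
\tau=T\wedge\inf\{t:\omega_{\xi_t}(\rho_0)\ge\eps_0\}
\]
is a stopping time. Take a smooth probability density $\varpi$ with compact support in $(1/2,1)$. For $\delta\le\rho_0$ put $\Phi^\delta=\int\Phi_{\delta a}\varpi(a)\,\d a$. This function is smooth. Since $\A_\Phi$ is linear in $\Phi$, Lemma \ref{flux} gives $\A_{\Phi^\delta}(\xi_t)\le C$ for $t\le\tau$. By Lemma \ref{defect} and optional stopping,
\[
\E U_{\Phi^\delta}(\xi_{t\wedge\tau})\le U_{\Phi^\delta}(\xi_0)+CT .
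\]
As $\delta\to0$, we have $2\pi\Phi^\delta/|\log\delta|\to{\bf 1}_{\{0\}}$ pointwise and boundedly. Hence
\[
\E\sum_x\xi_{t\wedge\tau}(\{x\})^2\le\sum_x\xi_0(\{x\})^2=0,\qquad t\le T.
\]

\emph{Step 3: identification.} The last two martingales in \eqref{mp} now show that $M^\phi=0$ on $[0,\tau]$. Taking a countable dense set of $\phi$, we see that $\xi$ is almost surely a weak solution on $[0,\tau]$. By Proposition \ref{U2}, $\xi=\bar\xi$ on $[0,\tau]$. Then $\omega_{\xi_\tau}(\rho_0)\le\eps_0/2$, which forces $\tau=T$. So $\bar\xi$ is the only limit point, and \eqref{conv} follows from tightness.
\end{proof}

We end with the two examples announced in the introduction. In both, $\gamma^N_i=1$ and the initial positions are deterministic and distinct.

\begin{proposition}\label{examples}
\begin{itemize}
\item[\rm(i)] There are data satisfying {\rm(a$'$)} and noises satisfying {\rm(b)} for which $S^N$ has a random limit.
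\item[\rm(ii)] For any noises and any $T>0$, there are data with $S^N_0\to\delta_0$ such that every limit point of $S^N$ is a Dirac mass at all times $t\le T$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $X^{N,j}_0=(0,j/N)$. Let $\theta^N_k=1/2$ at the four points $(\pm N,0)$, $(0,\pm N)$, and $\theta^N_k=0$ elsewhere. The interaction terms cancel, since $K$ is odd and periodic. The noise is $1/N$-periodic, so it translates the configuration rigidly. The translation is a Brownian motion with covariance $2\nu I_2$. Hence $S^N$ converges in law to a straight vortex sheet at a Brownian position.

(ii) Let $\Phi(z)=2-\cos2\pi z_1-\cos2\pi z_2$, which is comparable to $|z|^2$. Since $\nabla^2\Phi(0)=4\pi^2I_2$ and $K(z)\cdot z=O(|z|^2)$, we have $|\Gamma_\Phi(x,y,w)|\le C(\Phi(x-y)+\Phi(x-w))$. Also $|D_N:\nabla^2\Phi|\le Cc_N\Phi$. By \eqref{two} and Gronwall's lemma,
\[
\E U_\Phi(S^N_t)\le e^{C(1+c_N)T}U_\Phi(S^N_0),\qquad t\le T.
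\]
Place the vortices so close to $0$ that the right hand side tends to zero. Every limit point then satisfies $U_\Phi(\xi_t)=0$ for all $t\le T$, so $\xi_t$ is a Dirac mass.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BRZ} V. Barbu, M. R\"ockner, D. Zhang, Uniqueness of distributional solutions to the 2D vorticity Navier--Stokes equation and its associated nonlinear Markov process. arXiv:2309.13910.
\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations. \emph{Invent. Math.} 229 (2022).
\bibitem{CF} M. Coghi, F. Flandoli, Propagation of chaos for interacting particles subject to environmental noise. \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{DP} D. D\"urr, M. Pulvirenti, On the vortex flow in bounded domains. \emph{Comm. Math. Phys.} 85 (1982).
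\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. arXiv:2104.01740.
\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Full well-posedness of point vortex dynamics corresponding to stochastic 2D Euler equations. \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{FL} F. Flandoli, D. Luo, Mean field limit of point vortices with environmental noises to deterministic 2D Navier--Stokes equations. arXiv:2103.01497.
\bibitem{FHM} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).
\bibitem{GG} I. Gallagher, T. Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity. \emph{Math. Ann.} 332 (2005).
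\bibitem{GMO} Y. Giga, T. Miyakawa, H. Osada, Two-dimensional Navier--Stokes flow with measures as initial vorticity. \emph{Arch. Ration. Mech. Anal.} 104 (1988).
\bibitem{GL} S. Guo, D. Luo, Scaling limit of moderately interacting particle systems with singular interaction and environmental noise. arXiv:2107.03616.
\bibitem{JW} P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018).
\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise. arXiv:2402.07484.
\bibitem{Osada} H. Osada, Propagation of chaos for the two dimensional Navier--Stokes equation. \emph{Proc. Japan Acad. Ser. A} 62 (1986).
\bibitem{Pou} F. Poupaud, Diagonal defect measures, adhesion dynamics and Euler equation. \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{Ros} M. Rosenzweig, The mean-field limit of stochastic point vortex systems with multiplicative noise. arXiv:2011.12180.
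\bibitem{Sch} S. Schochet, The point-vortex method for periodic weak solutions of the 2-D Euler equations. \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{SZ} Y. Shao, X. Zhao, Quantitative particle approximations of stochastic 2D Navier--Stokes equation. arXiv:2402.02336.
\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos. \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed. SIAM, 1995.
\end{thebibliography}

\end{document}
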